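\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dmn}{D^r_{m,n}}
\newcommand{\pmn}{P^r_{m,n}}
\newcommand{\comp}{\mathfrak{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{The Dimensions of Fano Schemes of Determinants and Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the dimension of every Fano scheme of linear spaces on a generic
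determinantal or permanental variety over $\CC$. For $k$-planes with $k\ge2$ we
also find all components of maximal dimension. The main case is the $n\times n$
permanental hypersurface. There, the largest families of $k$-planes are exactly
the $2n$ families in which a row or a column vanishes. It follows that the
determinantal hypersurface contains $n-1$ more dimensions of $k$-planes than the
permanental one whenever $2\le k<n^2-n$, although their schemes of lines have
equal dimension.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\CC$. Given $1<r\le m\le n$, write $\dmn$ and $\pmn$ for the
subschemes of $\PP^{mn-1}$ cut out by the $r\times r$ minors and by the
$r\times r$ subpermanents of a generic $m\times n$ matrix. We abbreviate
$D_n=D^n_{n,n}$ and $P_n=P^n_{n,n}$. The $k$-planes on a scheme
$X\subset\PP^{mn-1}$ form its Fano scheme $\bF_k(X)\subset\Gr(k+1,mn)$.

Motivated by the permanent versus determinant problem, Chan and Ilten \cite{CI}
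set out to compare $\bF_k(\dmn)$ with $\bF_k(\pmn)$. Both are nonempty precisely
when $k<(r-1)n$. They described both schemes for $k>(r-2)n+1$, and observed that
for large $k$ the determinantal one has the larger dimension. For smaller $k$
there are further components, and no classification of them is known. In this
paper we carry out the comparison for all $k$, without classifying the
components.

\subsection{The Fano scheme $\bF_k(\dmn)$}
For $0\le s\le r-1$, an \emph{$s$-compression space} consists of the matrices
mapping a given subspace of $\CC^n$ of dimension $s+n-r+1$ into a given subspace
of $\CC^m$ of dimension $s$. It is \emph{standard} if both are coordinate
subspaces. The $k$-planes lying in some $s$-compression space form a subvariety
$\comp_k(s)$ of $\bF_k(\dmn)$. The largest compression spaces have dimension
$(r-1)n$. They occur for $s=r-1$, and also for $s=0$ if $m=n$. The $k$-planes in
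one of them form a Grassmannian of dimension
\[
 d_k=(k+1)\bigl((r-1)n-k-1\bigr).
\]
The determinantal case is a short deduction from the description of the lines
in \cite{CI}.

\begin{theorem}\label{thm:det}
Let $1\le k<(r-1)n$. Then
\[\dim\bF_k(\dmn)=d_k+(r-1)(m-r+1).\]
For $k\ge2$, the only components of this dimension are $\comp_k(r-1)$ and, if
$m=n$, $\comp_k(0)$.
\end{theorem}

\subsection{The Fano scheme $\bF_k(\pmn)$}
Our main result is the following.

\begin{theorem}\label{thm:perm}
Let $1\le k<(r-1)n$, and assume $k\ge2$ if $r=m=n$. Then
\[\dim\bF_k(\pmn)=d_k.\]
The components of this dimension are exactly the Grassmannians of $k$-planes in
the standard compression spaces of dimension $(r-1)n$. If $r=m=n$, every other
component has dimension at most
\[d_k-\sum_{j=1}^{k-1}\min\{j,\,n-2\}.\]
\end{theorem}

In the excluded case we have $\dim\bF_1(P_n)=2n^2-n-5$, as conjectured in
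\cite[\S8]{CI}; see Proposition~\ref{prop:lines}. So the comparison is complete.

\begin{cor}
Let $1\le k<(r-1)n$. Then
\[\dim\bF_k(\dmn)-\dim\bF_k(\pmn)=(r-1)(m-r+1),\]
unless $k=1$ and $r=m=n$, in which case the difference is $0$.
\end{cor}

\noindent Table~\ref{table:dims} shows the case of $4\times4$ matrices.

\begin{table}[h]
\begin{tabular}{cccccccccccc}
\hline
$k$&1&2&3&4&5&6&7&8&9&10&11\\
\hline
$\dim\bF_k(D_4)$&23&30&35&38&39&38&35&30&23&14&3\\
$\dim\bF_k(P_4)$&23&27&32&35&36&35&32&27&20&11&0\\
\hline
\end{tabular}
\medskip
\caption{Dimensions of the Fano schemes for $r=m=n=4$}\label{table:dims}
\end{table}

Most of the work lies in the case of $2$-planes on $P_n$. They are defined by
$\binom{n+2}{2}$ equations, and we must show that these equations have
codimension $3n$. For the determinant, the equations involve the same monomials
and have codimension $2n+1$. A proof therefore has to use the signs, and it has
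to gain from them $n-1$ times. We do this by a degeneration that removes one row
and one column at a time.

\subsection{Related work and organization}
Compression spaces are studied in \cite{EH}, and the largest spaces of matrices
of bounded rank were found by Flanders \cite{Fl}. The variety of tuples spanning
a space of singular matrices is the subject of \cite{MW}.

The codimension of $\pmn$ itself, which is the case $k=0$ of our problem, was
studied in \cite{LS,BCMV} and was recently determined by Xie \cite{Xie}. We use
Xie's theorem throughout. It gives the case $r<n$ of Theorem~\ref{thm:perm}
quickly, because $\pmn$ then contains linear spaces of its own dimension. For
the hypersurface $P_n$, the same argument bounds the codimension of
$\bF_k(P_n)$ only by $k+1$, whereas the true value for $k\ge2$ is $(k+1)n$.

Linear spaces on $P_n$ also give lower bounds on determinantal complexity; see
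Ju \cite{Ju}, who surveys the much stronger bounds announced recently, including
\cite{OAI}. Our results are geometric, and do not improve any of those bounds.

Section~\ref{sec:families} proves a convexity lemma for families of linear
spaces, and deduces Theorem~\ref{thm:det} and the case $r<n$ of
Theorem~\ref{thm:perm}. Section~\ref{sec:lines} treats lines on $P_n$. We treat
$2$-planes on $P_3$ in Section~\ref{sec:three} and on $P_n$ in
Section~\ref{sec:planes}, where we finish the proof of Theorem~\ref{thm:perm}.
Section~\ref{sec:questions} contains some questions.

\section{Families of linear spaces}\label{sec:families}

\subsection{Known results}
We will use the following four facts.
\begin{enumerate}[(A)]
\item \cite[Theorem 1.1, \S4]{CI} The components of $\bF_1(\dmn)$ have
codimensions
\[(s+n-r+1)(m-r+1)+(m-s)(n-r+1),\qquad 0\le s\le r-1,\]
in $\Gr(2,mn)$. Also, $\comp_k(r-1)$ has dimension $d_k+(r-1)(m-r+1)$.
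\item \cite[\S5]{CI} If $k>(r-2)n$, every $k$-plane on $\dmn$ lies in a
compression space. If $k>(r-2)n+1$, every $k$-plane on $\pmn$ lies in a standard
compression space.
\item For $n\ge3$, a linear space on $P_n$ of codimension at most $2n-3$ in the
space of all matrices has a zero row or a zero column. This follows from (B),
since the compression spaces with $0<s<n-1$ have codimension
$(n-s)(s+1)\ge2n-2$.
\item \cite{Xie} If $r<n$, then $\pmn$ has codimension $(m-r+1)n$.
\end{enumerate}

\subsection{Convexity}
From now on we identify a projective scheme $X$ with its reduced affine cone in
a vector space $V$. For $c\ge1$, put
\[
V_c(X)=\{(A_1,\dots,A_c)\in V^c:\ t_1A_1+\dots+t_cA_c\in X\text{ for all }t\in\CC^c\}.
\]
The linearly independent tuples in $V_{k+1}(X)$ form a principal
$\GL_{k+1}$-bundle over $\bF_k(X)_{\mathrm{red}}$. So each component of
$\bF_k(X)$ comes from a component of $V_{k+1}(X)$ of the same codimension.

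Let $Z$ be a component of $V_c(X)$. It is stable under $\GL_c$, hence under all
$c\times c$ matrices. Its projection $Z_i\subset V_i(X)$ to the first $i$
entries is therefore closed and irreducible. Put $Z_0=\{0\}$ and
\[\delta_i=\codim Z_i-\codim Z_{i-1},\qquad\text{so that}\qquad
\codim Z=\delta_1+\dots+\delta_c.\]

\begin{lemma}\label{lem:convex}
We have $\delta_1\le\dots\le\delta_c$. If $\delta_i=\delta_{i+1}$, then the
entries of a general member of $Z$ lie in a linear subspace $L\subset X$ of
codimension $\delta_i$ in $V$.
\end{lemma}

\begin{proof}
Let $A\in Z_{i-1}$ be general. The fiber $Y$ of $Z_i$ over $A$ has pure
codimension $\delta_i$ in $V$. The fiber $Y'$ of $Z_{i+1}$ has pure codimension
$\delta_i+\delta_{i+1}$ in $V^2$. By symmetry $Y'\subset Y\times Y$, so
$\delta_i\le\delta_{i+1}$.

Suppose equality holds. Then each component of $Y'$ is a product of two
components of $Y$. We may act on the last two entries by $\GL_2$, and add linear
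combinations of the entries of $A$ to them. These operations form a connected
group, so they preserve each component of $Y'$. Each component thus has the form
$L\times L$, where $L$ is a component of $Y$ and is a linear subspace containing
the entries of $A$.

Now let $(A_1,\dots,A_c)\in Z$ be general. By generic smoothness, $A_i$ lies on
just one component $L$ of $Y$. For $j>i$ we have $(A_i,A_j)\in Y'$, and so
$A_j\in L$.
\end{proof}

\begin{cor}\label{cor:easy}
Let $X$ have codimension $\gamma$, and let $c\ge2$. Every component of $V_c(X)$
has codimension at least $c\gamma$. Equality holds exactly for the components
$L^c$, where $L\subset X$ is linear of codimension $\gamma$.
\end{cor}

\begin{proof}
We have $\delta_1\ge\gamma$, and equality in the bound forces
$\delta_1=\delta_2=\gamma$. Apply Lemma~\ref{lem:convex}, noting that there are
finitely many such $L$ because each is a component of $X$.
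\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm} for $r<n$]
By (D), Corollary~\ref{cor:easy} applies with $\gamma=(m-r+1)n$. The spaces $L$
have dimension $(r-1)n$. Since $n\ge3$, (B) shows that they are the standard
compression spaces of that dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $Z\subset V_{k+1}(\dmn)$ correspond to a component of $\bF_k(\dmn)$. It is
stable under $\GL_m\times\GL_n$, so $Z_1$ is the set of matrices of rank at most
$\rho$, for some $1\le\rho\le r-1$. Thus $\delta_1=(m-\rho)(n-\rho)$. Apply (A)
with $\rho+1$ in place of $r$. The minimum there occurs at $s=\rho$, and gives
$\delta_2\ge n(m-\rho)$. By Lemma~\ref{lem:convex},
\[\codim Z\ge(m-\rho)(n-\rho)+kn(m-\rho).\]
The right side is strictly decreasing in $\rho$, and at $\rho=r-1$ it is the
codimension of $\comp_k(r-1)$. This proves the formula.

If $k\ge2$ and $Z$ attains the bound, then $\delta_2=\delta_3=n(m-r+1)$. So a
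general member of $Z$ lies in a linear space on $\dmn$ of dimension $(r-1)n$. By
(B) this is a compression space, and the theorem follows.
\end{proof}

\section{Fano schemes of lines}\label{sec:lines}

This case does not depend on signs, and is not used in the later sections.

\begin{prop}\label{prop:lines}
The scheme $\bF_1(P_n)$ is a reduced local complete intersection of dimension
$2n^2-n-5$.
\end{prop}

\begin{proof}
Write $\perm(A+tB)=\sum_{d=0}^nf_dt^d$ for generic matrices $A$ and $B$. Label
the variables by $p(a_{ij})=j-i$ and $p(b_{ij})=j-i+n$, and give a variable with
label $p$ the weight $4n^2-p^2$. The $n$ labels in a monomial of $f_d$ sum to
$dn$. So their squares sum to at least $nd^2$, with equality only if all labels
equal $d$.

There are exactly $n$ variables with label $d$. They occupy the positions
$(i,i+d\bmod n)$, and their product occurs in $f_d$. It is thus the initial term
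of $f_d$. These $n+1$ initial terms are squarefree and pairwise coprime, so
$f_0,\dots,f_n$ define a reduced complete intersection. An open subscheme of it
is a principal $\GL_2$-bundle over $\bF_1(P_n)$, which proves the claim.
\end{proof}

\section{Planes for $3\times3$ matrices}\label{sec:three}

Let $S=\CC[t_1,t_2,t_3]$. We view $V_3(P_n)$ as the set of $n\times n$ matrices
with entries in $S_1$ and permanent zero. We call a subset of $V_c(P_n)$
\emph{standard} if it consists of all tuples in which one given row, or one
given column, is zero. These $2n$ subsets have codimension $cn$. The goal of
this section and the next is the following theorem.

\begin{theorem}\label{thm:planes}
For $n\ge3$, every component of $V_3(P_n)$ is either standard or of codimension
at least $3n+1$.
\end{theorem}

Here we prove it for $n=3$. Let $q\colon\CC^{3\times2}\to\CC^3$ send a matrix to
its three $2\times2$ subpermanents, and let $q(U,U')$ be the associated
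symmetric bilinear map. If $U$ has columns $y$ and $y'$, then $q(U)=H_yy'$,
where
\[H_y=\begin{pmatrix}0&y_3&y_2\\y_3&0&y_1\\y_2&y_1&0\end{pmatrix},
\qquad\det H_y=2y_1y_2y_3.\]
The matrix $H_y$ has rank at least $2$ if $y\ne0$. So $q(U,\cdot)$ has rank at
least $2$ if $U\ne0$. The variety $X=\{q=0\}$ is the transpose of $P^2_{2,3}$,
and has codimension $3$. By Corollary~\ref{cor:easy} and (B), for $c\ge2$,
\begin{equation}\label{eq:23}
\codim V_c(X)=3c,\text{ and each component of codimension $3c$ has a zero column.}
\end{equation}

For a $3\times2$ matrix $U=t_1U_1+t_2U_2+t_3U_3$ of linear forms, let
$T\subset S_2$ be the span of the entries of $q(U)$. Let $a=9-\dim S_1T$ be the
dimension of the space of linear syzygies of these entries.

\begin{lemma}\label{lem:conics}
Let $\Sigma$ be an irreducible family of matrices $U$ whose general member has
$\dim T\ge2$ and $a\ge1$. Then $\codim\Sigma\ge a+1$.
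\end{lemma}

\begin{proof}
There are three cases.

\emph{Case 1: $T$ has a common linear factor.} Then $a=3$ if $\dim T=3$, and
$a=4$ if $\dim T=2$. The restriction of $U$ to some line of $\PP^2$ lies in
$V_2(X)$. Lines depend on two parameters, so \eqref{eq:23} gives
$\codim\Sigma\ge4$. If equality holds, then a general member of $\Sigma$ has one
column $ly$, with $l\in S_1$ and $y\in\CC^3$ general, and a general other
column. As $H_y$ is invertible, $\dim T=3$ in that case.

\emph{Case 2: $\dim T=2$, with no common factor.} Then $a=3$, and
$\theta\cdot q(U)=0$ for some $\theta\in\PP^2$. The quadric $\theta\cdot q$ has
rank $6$ if $\theta_1\theta_2\theta_3\ne0$, and rank $4$ otherwise. Counting
isotropic subspaces shows that $V_3$ of such a quadric has codimension $6$ or
$5$ respectively. Hence $\codim\Sigma\ge\min\{6-2,\,5-1\}=4$.

\emph{Case 3: $\dim T=3$, with no common factor.} Choose a basis $Q_1,Q_2,Q_3$
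of $T$ with $Q_1,Q_2$ coprime. These two define a scheme $\Gamma$ of length $4$,
which meets every line in length at most $2$. The number $a$ is the dimension of
the space of linear forms that annihilate $Q_3$ in $\mathcal O_\Gamma$. One, two
or three independent linear forms generate an ideal of $\mathcal O_\Gamma$ of
length at least $2$, $3$ or $4$ respectively. The annihilator of $Q_3$ has the
same length as $\mathcal O_\Gamma/(Q_3)$, and $Q_3\ne0$ on $\Gamma$. So $a\le2$,
and $T$ vanishes on a scheme of length $a+1$, which is not collinear if $a=2$.

The table lists these schemes, the number of parameters on which each depends,
and a lower bound for the codimension of the condition that $T$ vanish on a
fixed one.
\[
\begin{array}{lccl}
\text{scheme}&\text{parameters}&\text{codim.}&\text{equations, in suitable coordinates}\\
\hline
\text{two points}&4&6&q(U_1),\ q(U_2)\\
\text{double point}&3&5&q(U_1),\ q(U_1,U_2)\\
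\hline
\text{three points}&6&9&q(U_1),\ q(U_2),\ q(U_3)\\
\text{double point and point}&5&8&q(U_1),\ q(U_1,U_2),\ q(U_3)\\
\text{curvilinear}&4&7&q(U_1),\ q(U_1,U_2),\ 2q(U_1,U_3)+q(U_2)\\
\text{fat point}&2&6&q(U_1),\ q(U_1,U_2),\ q(U_1,U_3)
\end{array}
\]
To check the codimensions, note that each equation $q(U_i)=0$ contributes $3$.
If $U_1\ne0$, each equation involving $q(U_1,U_j)$ contributes at least $2$. The
condition $U_1=0$ has codimension $6$. In every row, the codimension exceeds the
number of parameters by at least the length of the scheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes} for $n=3$]
Suppose $Z$ is a nonstandard component of codimension at most $9$. Call the
columns $\ell_1,\ell_2,\ell_3$, and let $\Sigma$ be the closure of the
projection of $Z$ to $U=(\ell_1,\ell_2)$. Since $Z$ is a component, its fiber
over a general $U$ is the whole space of linear syzygies of $q(U)$. So
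$\codim Z=\codim\Sigma+9-a$, and therefore $\codim\Sigma\le a$.

As $Z$ is not standard, $a\ge1$. Lemma~\ref{lem:conics} gives $\dim T\le1$. If
$T=0$, then \eqref{eq:23} produces a zero column. So $\dim T=1$, and the same
holds for the other two pairs of columns.

We now have $q(U)=Q\theta$ with $Q\in S_2$ and $\theta\in\CC^3$. Thus $a=6$, and
$\ell_3$ ranges over all of $\theta^\perp\otimes S_1$. Suppose $\ell_1$ has no
zero entry. Then $H_{\ell_1}$ is invertible at two general points of $\PP^2$. We
can prescribe the values of $\ell_3$ in $\theta^\perp$ at these points so that
the two values of $H_{\ell_1}\ell_3$ are independent. This contradicts
$\dim T=1$ for the pair $(\ell_1,\ell_3)$.

So $\ell_1$ has a zero entry, and likewise $\ell_2$. Since $\codim\Sigma\le6$,
these two conditions define $\Sigma$. If the two zeros were in different rows,
we would have $\dim T=3$. So they are in the same row, and the vanishing of the
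permanent forces the third entry of that row to be zero. Hence $Z$ is standard,
a contradiction.
\end{proof}

\section{Planes on the permanental hypersurface}\label{sec:planes}

Throughout this section $N\ge3$. For an $N\times N$ matrix $B$ with entries in
$S_1$, write $\ell_1,\dots,\ell_N$ for its columns. Let $M=M(B)$ be the matrix
whose $(i,j)$ entry is the permanent of $B$ with row $i$ and column $j$ deleted.
A bar denotes reduction modulo $t_1$, and $E$ is the span of $t_2$ and $t_3$.

For a vector $w$ of forms in $t_2,t_3$ of equal degree, let $\sigma(w)$ be the
dimension of the span of its entries. If $w\ne0$, then by comparing leading
monomials,
\begin{equation}\label{eq:growth}
\codim\{x\in E^N:\ x\cdot w=0\}\ge\sigma(w)+1.
\end{equation}

We first prove three lemmas, and then give the induction.

\subsection{Three lemmas}

\begin{lemma}\label{lem:bilinear}
Suppose $\bar M\ne0$. Then the set
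$\{(x,u)\in E^N\times E^N:x^T\bar Mu=0\}$ has codimension at least $2$. If its
codimension is $2$, then $\bar M$ or its transpose has the form $wv^T$ with
$v\in\CC^N$.
\end{lemma}

\begin{proof}
Stratify by $\sigma(\bar Mu)$. By \eqref{eq:growth}, the linear space
$K=\{u:\bar Mu=0\}$ has codimension at least $2$, and over $u\notin K$ the fiber
has codimension at least $\sigma(\bar Mu)+1$. This proves the bound. Equality
requires $\codim K=2$, or else $\sigma(\bar Mu)\le1$ for all $u$.

In the first case, \eqref{eq:growth} shows that each row of $\bar M$ is a form
times a constant vector. Two independent constant vectors would give
$\codim K\ge4$, so $\bar M=wv^T$.

In the second case, the vectors $\bar Mu$ form a linear space of tensors of rank
at most one in $\CC^N\otimes\CC[t_2,t_3]$. So they share their first factor or
their second factor. They include $t_2C$ and $t_3C$ for a nonzero column $C$ of
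$\bar M$, so they share the first. Hence $\bar M=vw^T$.
\end{proof}

For the determinant, the conclusion of the next lemma fails on the family of
matrices with a constant kernel vector.

\begin{lemma}\label{lem:constant}
Let $W$ be a component of $V_3(P_N)$ whose general member satisfies
$\bar M=wv^T\ne0$ for some $v\in\CC^N$. Then $W$ is standard or
$\codim W\ge3N+2$.
\end{lemma}

\begin{proof}
The condition that the columns of $\bar M$ be proportional over $\CC$ is closed,
and $W$ is stable under $\GL_3$. So for $B\in W$, it holds for the restriction
of $M$ to every line of $\PP^2$. All nonzero values of $M$ therefore have the
same one-dimensional row space. That is, the columns of $M$ itself are
proportional over $\CC$.

Regard each $\ell_j$ as an element of $R_1\otimes S_1$, where
$R=\CC[e_1,\dots,e_N]/(e_1^2,\dots,e_N^2)$. The coefficients of
$\ell_J=\prod_{j\in J}\ell_j$ are the maximal subpermanents of the columns in
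$J$. In particular, column $a$ of $M$ is identified with
$p_a=\prod_{j\ne a}\ell_j$. The pairings $R_j\times R_{N-j}\to R_N$ are perfect.
By (D), for scalar matrices and $1\le|J|\le N-1$,
\begin{equation}\label{eq:xie}
\codim\{\ell_J=0\}=N.
\end{equation}

Suppose first that $p_a$ and $p_b$ are both generically nonzero on $W$, where
$a\ne b$. For general $B\in W$ we have $p_b=\theta p_a$ with $\theta\in\CC^*$.
Put $g=\prod_{j\ne a,b}\ell_j$. Since $\ell_a\ell_bg=0$, we obtain
\[(\ell_a-\theta\ell_b)\,g=0\qquad\text{and}\qquad\ell_b^2\,g=0.\]
By $\GL_3$-stability, we may assume that $g$ is nonzero at the three coordinate
points of $\PP^2$.

Fix $\theta$, and use $\ell_a-\theta\ell_b$ as a coordinate in place of
$\ell_a$. The first equation then does not involve $\ell_b$. By \eqref{eq:xie},
it has codimension $N$ at each coordinate point. The second is a nontrivial
equation on the value of $\ell_b$ at each coordinate point, because squares span
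$R_2$. Letting $\theta$ vary, we get $\codim W\ge3N+3-1$.

Suppose instead that only $p_a$ is generically nonzero. By $\GL_3$-stability, a
product $\ell_J$ vanishes on $W$ if and only if it vanishes on the first
projection $W_1$. Choose a minimal such $J$ with $|J|\le N-1$. By
\eqref{eq:xie}, $\codim W_1\ge N$. If the inequality is strict, then
$\codim W\ge3N+3$ and we are done.

Otherwise $W_1$ is a component of $\{\ell_J=0\}$, so the columns outside $J$ are
arbitrary on $W_1$. For each $b\in J$, the product $\ell_{J\setminus b}$ is
generically nonzero. It stays nonzero after multiplication by general columns
outside $J$, so $p_b\ne0$. Hence $J=\{a\}$, and $W$ is standard.
\end{proof}

The last lemma concerns matrices whose first column is zero. Given
$\ell_2,\dots,\ell_N$, write
\[\br y=\perm(y,\ell_2,\dots,\ell_N)=y\cdot w,\]
so that $w$ is the first column of $M$. For $b\ge2$, let $\br{y,y'}_b$ be the
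same permanent with $\ell_b$ replaced by $y'$. For $x,u\in S_1^N$, put
\[Q=\sum_{b\ge2}u_b\br{x,x}_b.\]

\begin{lemma}\label{lem:generic}
Assume Theorem~\ref{thm:planes} for $N\times N$ matrices. For general
$\ell_2,\dots,\ell_N$ we have $\sigma(\bar w)\ge3$. Moreover, the following hold
for all $(\ell_2,\dots,\ell_N,x,u)$ outside a set of codimension at least $2$:
\begin{enumerate}[(i)]
\item $\sigma(\bar w)\ge2$;
\item the map $y\mapsto\br y$ is injective on $S_1^N$;
\item $t_2\br x$, $t_3\br x$ and $Q$ are linearly independent modulo $t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell_j=t_2e_j+t_3e_{j-1}$ for all $j\ge2$, then $w_i=t_2^{N-i}t_3^{i-1}$.
This proves the first assertion.

(i) Consider $w$ as a function of a scalar $N\times(N-1)$ matrix $C$. The
rational map $C\mapsto[w(C)]\in\PP^{N-1}$ is dominant, as the columns
$e_j+\alpha_je_1$ show. Its base locus has codimension $N$ by \eqref{eq:xie}. If
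(i) fails, then $w(C_2)\wedge w(C_3)=0$, where $C_i$ is the coefficient of $t_i$
in $(\ell_2,\dots,\ell_N)$. For general $C_2$, this condition on $C_3$ has
codimension at least $N-1\ge2$. It is nontrivial whenever $w(C_2)\ne0$. So (i)
fails in codimension at least $2$.

(ii) Suppose this fails in codimension at most $1$. Adjoining a nonzero kernel
vector as first column gives a subvariety of $V_3(P_N)$ of codimension at most
$3N$. Its general member has no zero row or column. This contradicts our
assumption.

(iii) Let $F$ and $G$ be the reductions of $\br x$ and $\br{x,x}_2$ modulo
$t_1$. We claim that they are independent outside codimension $2$. Let $z$ be the
vector of maximal subpermanents of $(x,\ell_3,\dots,\ell_N)$. Then
$F=\bar\ell_2\cdot\bar z$, while $G=\bar x\cdot\bar z$ does not involve
$\ell_2$. The equation $G=0$ imposes a nontrivial condition at each of the two
coordinate points of the line $t_1=0$, so it has codimension at least $2$. By (i)
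we may assume $\sigma(\bar z)\ge2$. Then by \eqref{eq:growth}, the condition
$F\in\CC G$ has codimension at least $2$ in $\ell_2$. This proves the claim.

When $F$ and $G$ are independent, (iii) fails only if $u$ lies in the kernel of
the linear map $u\mapsto\bar Q\bmod EF$. This map has rank at least
$\dim(EF+EG)-2\ge1$. It remains to see that its rank is at least $2$ in general.
Take
\[x=t_2e_1+t_3e_2,\qquad\ell_2=t_3e_1+t_2e_2,\qquad\ell_j=t_2e_j\quad(j\ge3).\]
Then $F=(t_2^2+t_3^2)\,t_2^{N-2}$ and $G=2t_2t_3\cdot t_2^{N-2}$, so
$\dim(EF+EG)=4$.
\end{proof}

\subsection{The degeneration}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Let $n=N+1\ge4$, and assume the theorem for $N$. Let $Z$ be a component of
$V_3(P_n)$ of codimension at most $3N+3$. We must show that $Z$ is standard.

\emph{Step 1: constructing a limit.} After permuting rows and columns, we may
assume that the $(n,n)$ entry is not identically zero on $Z$. Let $Z'$ be a
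component of the slice of $Z$ on which this entry equals $t_1$. Since $\GL_3$ is
transitive on nonzero linear forms, $\GL_3\cdot Z'$ is dense in $Z$. For the
same reason, $Z'$ has codimension $\codim Z$ in the space of matrices
\[\begin{pmatrix}B&x\\u^T&t_1\end{pmatrix},\qquad
B\in S_1^{N\times N},\quad x,u\in S_1^N.\]
The permanent of such a matrix is $t_1\perm B+x^TMu$. Rescaling the first $N$
rows and columns preserves $Z'$, so $Z'$ contains the point $B=0$, $x=u=0$.

Let $\cZ$ be the closure of
\[\{(\varepsilon,B,x,u):\ \varepsilon\ne0,\ (B,x,\varepsilon u)\in Z'\}.\]
It is irreducible of dimension $\dim Z'+1$, and its fiber over $\varepsilon=0$
contains the origin. Let $Y$ be a component of that fiber. Then $\dim Y=\dim Z'$,
so in the space of triples $(B,x,u)$,
\begin{equation}\label{eq:Y}
\codim Y\le3N+3.
\end{equation}
On $\cZ$ we have
\begin{equation}\label{eq:family}
t_1\perm B+\varepsilon\,x^TMu=0.
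\end{equation}
Reducing modulo $t_1$ gives $\bar x^T\bar M\bar u=0$ for $\varepsilon\ne0$, and
hence on all of $\cZ$. So on $Y$,
\[\perm B=0\qquad\text{and}\qquad\bar x^T\bar M\bar u=0.\]
Let $W\subset V_3(P_N)$ be the closure of the projection of $Y$ to $B$. Equation
\eqref{eq:family} is unchanged if we transpose $B$ and exchange $x$ with $u$,
and we will use this symmetry freely.

\emph{Step 2: $W$ lies in a standard subset.} Write $B=t_1B_1+t_2B_2+t_3B_3$. If
$\bar M=0$ on $W$, then $B_2,B_3\in P^{N-1}_{N,N}$ and $B_1\in P_N$. By (D) this
gives $\codim W\ge4N+1\ge3N+4$, contradicting \eqref{eq:Y}. So $\bar M$ is
generically nonzero on $W$, and Lemma~\ref{lem:bilinear} gives
$\codim W\le3N+1$.

Suppose that $W$ lies in no standard subset. By induction, $W$ is then a
component of $V_3(P_N)$ of codimension exactly $3N+1$. By \eqref{eq:Y}, equality
holds in Lemma~\ref{lem:bilinear} at a general point of $W$. This contradicts
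Lemma~\ref{lem:constant}. We may therefore assume that $\ell_1=0$ on $W$. Note
that $W$ has codimension at most $1$ in $\{\ell_1=0\}$.

\emph{Step 3: locating $Y$.} On $W$, only the first column $w$ of $M$ is
nonzero. So $\bar u_1\,(\bar x\cdot\bar w)=0$ on $Y$. If $\bar x\cdot\bar w=0$
on $Y$, then \eqref{eq:growth} gives
\[\codim Y\ge\codim W+\sigma(\bar w)+1,\]
with $\bar w$ taken at a general point of $W$. By Lemma~\ref{lem:generic}, the
right side is at least $3N+4$, whether $\codim W$ is $3N$ or $3N+1$. This
contradicts \eqref{eq:Y}.

Hence $Y$ lies in the linear space $\{\ell_1=0,\ \bar u_1=0\}$. That space has
codimension $3N+2$, so $Y$ has codimension at most $1$ in it. Conditions (ii)
and (iii) of Lemma~\ref{lem:generic} do not involve $\ell_1$ or $u_1$. They
therefore hold at a general point of $Y$.

\emph{Step 4: returning to $Z$.} Write $u_1=\gamma t_1+h$ with $\gamma\in\CC$
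and $h\in E$, and put $y=\ell_1+\varepsilon\gamma x$. We have
\[\perm B=\br{\ell_1},\qquad x^TMu=u_1\br x+\sum_{b\ge2}u_b\br{\ell_1,x}_b.\]
So \eqref{eq:family} becomes
\begin{equation}\label{eq:second}
t_1\br y+\varepsilon\sum_{b\ge2}u_b\br{y,x}_b+\varepsilon h\br x
-\varepsilon^2\gamma\,Q=0.
\end{equation}
To each point of $\cZ$, attach the linear map
$\Phi\colon S_1^N\oplus E\oplus\CC\to S_{N+1}$ given by
\[\Phi(y',h',z)=t_1\br{y'}+\varepsilon\sum_{b\ge2}u_b\br{y',x}_b+h'\br x+zQ.\]
Equation \eqref{eq:second} says that $(y,\varepsilon h,-\varepsilon^2\gamma)$
lies in its kernel.

At a general point of $Y$, the map $\Phi$ is injective. Indeed, $\varepsilon=0$
there. If $\Phi(y',h',z)=0$, then reducing modulo $t_1$ and using (iii) gives
$h'=0$ and $z=0$. Then (ii) gives $y'=0$.

As $\cZ$ is irreducible, $\Phi$ is injective at a general point of $\cZ$, where
$\varepsilon\ne0$. There we get $y=0$, $h=0$ and $\gamma=0$, that is, $\ell_1=0$
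and $u_1=0$. So the first column vanishes on $Z'$, and hence on $Z$. Thus $Z$ is
standard.
\end{proof}

\subsection{Higher-dimensional planes}

\begin{proof}[Proof of Theorem~\ref{thm:perm} for $r=m=n$]
The inequalities $2\le k<n^2-n$ force $n\ge3$. Put $c=k+1$. The standard subsets
of $V_c(P_n)$ have codimension $cn$, and give the $2n$ Grassmannians of
dimension $d_k$.

Let $Z$ be a nonstandard component of $V_c(P_n)$. A row or column that vanishes
on $Z_3$ vanishes on $Z$, by $\GL_c$-stability. So $Z_3$ lies in no standard
subset, and Theorem~\ref{thm:planes} gives
\[\delta_1+\delta_2+\delta_3\ge3n+1.\]
In particular $\delta_3\ge n+1$. If $\delta_i=\delta_{i+1}\le2n-3$ for some $i$,
then $Z$ is standard by Lemma~\ref{lem:convex} and (C). Therefore
$\delta_{i+1}\ge\min\{\delta_i+1,\,2n-2\}$ for all $i$, and so
\[\delta_i\ge n+\min\{i-2,\,n-2\}\qquad\text{for }i\ge3.\]
Summing, we obtain $\codim Z\ge cn+\sum_{j=1}^{k-1}\min\{j,\,n-2\}$, as
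required.
\end{proof}

\section{Comparisons and further questions}\label{sec:questions}

The proof shows where the determinant and the permanent part ways. For the
determinant, a matrix with a repeated column contributes zero. The equation
$\ell_b^2g=0$ in Lemma~\ref{lem:constant} is then vacuous, and the term $Q$ in
\eqref{eq:second} disappears. The parameter $\gamma$ becomes free, and moves a
zero column to a constant kernel vector. Such parameters account for the $n-1$
extra dimensions of $\bF_k(D_n)$. For the permanent, $Q$ obstructs this motion
at second order. On a line the obstruction is absorbed by the linear syzygies of
$w$, but on a general plane there are none.

The bound in Theorem~\ref{thm:perm} on the remaining components is attained for
$n=3$ and $k=4$. It equals $2$ there, and the remaining components of
$\bF_4(P_3)$ are surfaces \cite[\S7]{CI}. We do not expect it to be sharp for
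large $n$. Matrices with two rows supported on a $2\times2$ block of permanent
zero give families of $k$-planes of codimension $2(k+1)(n-1)-1$.

\begin{question}
Fix $k\ge2$. For large $n$, is $2(k+1)(n-1)-1$ the smallest codimension of a
nonstandard component of $\bF_k(P_n)$?
\end{question}

Chan and Ilten also ask about immanants. Our induction uses the symmetry of the
permanent in its columns, so it does not apply to them directly.

\begin{question}
Let $k\ge2$ and let $n$ be large. Does every $n\times n$ immanant other than the
determinant have a Fano scheme of $k$-planes of dimension $(k+1)(n^2-n-k-1)$?
\end{question}

\end{document}
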